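# Omitting types in transition algebra without forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashimoto and Găină proved an Omitting Types Theorem for transition algebra, a many-sorted logic with transitive closure and possibly empty sorts, by forcing over a diagram of signatures. We give a short, self-contained proof. A recursion with a single rule produces a sequence of models in which the truth value of every sentence is eventually constant. The limit of this sequence omits the types. The argument covers all cardinalities, including singular ones, and types in infinitely many variables.

## 1. Introduction

### Previous results

The first-order omitting types theorem is due to Henkin and Orey, and its uncountable version to Chang; see [4, §2.2]. The textbook proof adds constants and interleaves three kinds of step: decide a sentence, add a witness, and refute an instance of a type. It then builds a model from the resulting complete theory.

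For countable fragments of $L_{\omega_1\omega}$ there are proofs by consistency properties [5], forcing [6] and Baire category [7]. Later category proofs include [8, 9, 10]. Găină, Badia and Kowalski [3] treat a hybrid-dynamic logic with nonempty sorts and types in finitely many variables.

Transition algebra [2] is not compact, and its sorts may be empty. Adding the Henkin constants can therefore already destroy satisfiability. Its Omitting Types Theorem is the main result of Hashimoto and Găină [1, §8], and theirs is the only proof in this generality that I know. It uses:

- a forcing relation over a diagram of signatures;
- the Generic Model Theorem of [2];
- a semantic forcing property, a distance between conditions, and weak forcing;
- a Semantic Forcing Theorem, proved by an induction with seven cases;
- the construction of a generic set, followed by a cofinality argument.

### What is new

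The contribution is the proof in Section 3. It uses none of these tools and quotes no model existence theorem. It also has fewer parts than an adaptation of the textbook proof would have.

1. **There is one kind of step.** Deciding, witnessing and omitting are instances of one rule: add a member of a given family of finite sets, if this is consistent. No complete theory has to be constructed first.
2. **There is one induction on sentences.** Apart from the trivial case of negation, it does not distinguish between operators.
3. **There is no scheduling.** Each task is visited once, in any order, whether or not its constants have been introduced. Singular cardinals need no special treatment.

The ingredients are classical. The constants and the term model are Henkin's, and the idea of adding constants only when needed comes from [2]. Our certificates condense the clauses of a Smullyan–Makkai consistency property (see [5]). The rule is that of the finite extension method [11], and the language of tasks follows Hodges [12].

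Section 4 gives a short proof of the downward Löwenheim–Skolem theorem, which [1] also obtains by forcing. The appendix settles the fragments without negation.

## 2. The theorem

A signature $\Sigma$ consists of sorts, function symbols and labels. A $\Sigma$-model is a many-sorted algebra, whose carriers may be empty, with a binary relation on each carrier for each label. We write $\Sigma[X]$ for $\Sigma$ with a sorted set $X$ of new constants. Variables are treated as new constants, so "term" means ground term.

*Actions* are regular expressions built from labels by composition $;$, union $\cup$ and iteration $*$. The *sentences* are

$$t=u,\qquad \mathfrak a(t,u),\qquad \neg\varphi,\qquad \bigvee\Psi,\qquad \exists X\,\psi .$$

Here $t,u$ are terms of the same sort, $\mathfrak a$ is an action, $\Psi$ and $X$ are finite, and $\psi$ is a $\Sigma[X]$-sentence. The *atomic* sentences are $t=u$ and $\varrho(t,u)$ with $\varrho$ a label.

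The sentence $\mathfrak a(t,u)$ says that some path from $t$ to $u$, possibly of length zero, spells a word in the regular language of $\mathfrak a$. This is the relational semantics of [1], unfolded. The other sentences have their usual meaning. We use freely that satisfaction respects reducts and substitution of terms.

A *fragment* $\mathcal L$ keeps the atomic sentences and some of the six operators, over a class of signatures closed under adding constants. From now on, sentences are those of $\mathcal L$. The fragment is *compact* if, over each of its signatures, a set of sentences has a model whenever all its finite subsets do. The *power* of $\Sigma$ is the number of $\Sigma$-sentences.

Let $\Sigma$ have infinite power $\alpha$. A *type* is a set $T$ of $\Sigma[X]$-sentences, where $\alpha^{|X|}\le\alpha$. A $\Sigma$-model *realizes* $T$ if some expansion to $\Sigma[X]$ satisfies $T$, and *omits* $T$ otherwise.

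A set $\Phi$ of $\Sigma$-sentences *isolates* $T$ if there are a set $E$ of new constants, a set $\Gamma$ of $\Sigma[E]$-sentences, and a substitution $\theta$ of $\Sigma[E]$-terms for $X$ such that:

- $|E|<\alpha$ and $|\Gamma|<\alpha$;
- $\Phi\cup\Gamma$ has a $\Sigma[E]$-model;
- every such model satisfies $\theta(T)$.

**Theorem 1** (Hashimoto–Găină). *Let $\mathcal L$ be a fragment with negation and $\Sigma$ a signature of infinite power $\alpha$. If $\alpha>\omega$, assume that $\mathcal L$ is compact. Let $\Phi$ be a satisfiable set of $\Sigma$-sentences that isolates none of the types $T_i$ over $\Sigma[X_i]$, for $i<\alpha$. Then some model of $\Phi$ omits every $T_i$.*

Two points of comparison with [1] should be noted.

- Negation is not listed as a hypothesis in [1], but the proof there uses it, and [3] assumes it explicitly. It cannot simply be dropped. The appendix proves the statement for five negation-free sets of operators and refutes it for all the others.
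- The definition of isolation in [1] prints "$T\cup\Gamma$ is satisfiable" where $\Phi\cup\Gamma$ is meant. Our conditions imply that $\theta(T)\cup\Gamma$ is satisfiable, so Theorem 1 covers the literal reading too.

## 3. The proof

### Constants

Call a sort *available* if $\mathcal L$ has $\exists$ or the sort has a $\Sigma$-term. Let $C$ consist of $\alpha$ new constants of each available sort.

There are at most $\alpha$ sentences and terms over $\Sigma[C]$. Indeed, any sort or symbol of $\Sigma$ occurring in a $\Sigma[C]$-sentence also occurs in a $\Sigma$-sentence: quantify the new constants, or replace them by $\Sigma$-terms.

For a set $\Gamma$ of $\Sigma[C]$-sentences, let $C(\Gamma)$ be the set of constants from $C$ occurring in it. Call $\Gamma$ *consistent* if $\Phi\cup\Gamma$ has a $\Sigma[C(\Gamma)]$-model. Thus unused constants need not be interpreted. The empty set is consistent, and so is every subset of a consistent set.

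### Certificates

To each $\Sigma[C]$-sentence $\varphi$ that is not a negation we attach a family of finite sets, its *certificates*.

| $\varphi$ | certificates of $\varphi$ |
|---|---|
| atomic | $\{\varphi\}$ |
| $\bigvee\Psi$ | $\{\psi\}$, for $\psi\in\Psi$ |
| $\exists X\,\psi$ | $\{\sigma(\psi)\}$, for $\sigma$ a substitution of $\Sigma[C]$-terms for $X$ |
| $\mathfrak a(t,u)$, not atomic | $\{t=t_0,\ \varrho_1(t_0,t_1),\dots,\varrho_n(t_{n-1},t_n),\ t_n=u\}$, for $\Sigma[C]$-terms $t_j$ and a word $\varrho_1\cdots\varrho_n$ of $\mathfrak a$, where $n\ge0$ |

Unless $\varphi$ is atomic, each sentence in a certificate has fewer operators than $\varphi$.

Let $E\subseteq C$, let $M$ be a $\Sigma[E]$-model, and let $\varphi$ be a $\Sigma[E]$-sentence that is not a negation. The definition of satisfaction gives two facts.

**(A)** If $M$ satisfies a certificate of $\varphi$, then $M\models\varphi$. The converse holds if every element of $M$ is the value of a term.

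**(B)** If $M\models\varphi$ and $|E|<\alpha$, then some expansion of $M$ satisfies a certificate of $\varphi$.

For (B), name the finitely many witnesses or path vertices by constants from $C\setminus E$. This is possible because their sorts are available.

### The recursion

A *task* is a family of one of the following two forms:

- the family of certificates of a $\Sigma[C]$-sentence that is not a negation;
- the family $R_{i,\theta}=\{\{\neg\theta(\psi)\}:\psi\in T_i\}$, where $i<\alpha$ and $\theta$ substitutes $\Sigma[C]$-terms for $X_i$.

Since $\alpha^{|X_i|}\le\alpha$, we can list the tasks as $(R_\beta)_{\beta<\alpha}$. Put $\Gamma_0=\emptyset$, take unions at limits, and at successors apply this rule:

> If $\Gamma_\beta\cup\Delta$ is consistent for some $\Delta\in R_\beta$, choose one such $\Delta$ and put $\Gamma_{\beta+1}=\Gamma_\beta\cup\Delta$. Otherwise put $\Gamma_{\beta+1}=\Gamma_\beta$.

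For $\beta<\alpha$, both $\Gamma_\beta$ and $C(\Gamma_\beta)$ are unions of $|\beta|$ finite sets, so they have size less than $\alpha$.

Each $\Gamma_\beta$ is consistent. At successors this holds by the rule. Limit stages occur only when $\alpha>\omega$, and there it follows from compactness (Lemma 2 below). Choose a $\Sigma[C(\Gamma_\beta)]$-model $M_\beta$ of $\Phi\cup\Gamma_\beta$.

Let *eventually* mean "for all sufficiently large $\beta<\alpha$". Supersets of inconsistent sets are inconsistent, so the rule leaves each task $R$ either

- *met*: some $\Delta\in R$ is eventually contained in $\Gamma_\beta$; or
- *blocked*: eventually, $\Gamma_\beta\cup\Delta$ is inconsistent for every $\Delta\in R$.

### The limit model

Let $D=\bigcup_{\beta<\alpha}C(\Gamma_\beta)$. Each $\Sigma[D]$-sentence is eventually in the language of $M_\beta$.

For $\Sigma[D]$-terms, put $t\sim u$ if eventually $M_\beta\models t=u$. Finitely many statements that hold eventually also hold together eventually. Hence $\sim$ is a congruence, and the relation "eventually $M_\beta\models\varrho(t,u)$" respects it. Let $A$ be the algebra of $\Sigma[D]$-terms modulo $\sim$, with these relations. A sort without terms is empty in $A$.

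**Claim.** *Every $\Sigma[D]$-sentence $\varphi$ eventually has the same truth value in $M_\beta$ as in $A$.*

*Proof.* We use induction on the number of operators in $\varphi$. The case of a negation is immediate. Otherwise, each certificate $\Delta$ of $\varphi$ over $\Sigma[D]$ satisfies

$$A\models\Delta\iff\text{eventually }M_\beta\models\Delta.\tag{1}$$

This is the definition of $A$ if $\varphi$ is atomic, and follows from the induction hypothesis if it is not.

Suppose the task of $\varphi$ is met, by $\Delta$. Then $\Delta$ holds eventually in $M_\beta$, and hence in $A$. By (A), so does $\varphi$.

Suppose the task is blocked. Then eventually neither $M_\beta$ nor any expansion of it satisfies a certificate of $\varphi$. By (B), $\varphi$ is eventually false in $M_\beta$. By (1), $A$ satisfies no certificate of $\varphi$, so by (A), $\varphi$ is false in $A$. ∎

In particular, $A$ satisfies $\Phi$ and every $\Gamma_\beta$.

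### The types are omitted

Suppose the $\Sigma$-reduct of $A$ realizes $T_i$. Every element of $A$ is the value of a term, so $A\models\theta(T_i)$ for some substitution $\theta$ of $\Sigma[D]$-terms for $X_i$.

Since $A$ satisfies every $\Gamma_\beta$, the task $R_{i,\theta}$ is not met. It is therefore blocked: for some $\beta$, the set $\Gamma_\beta\cup\{\neg\theta(\psi)\}$ is inconsistent for every $\psi\in T_i$.

Let $E\subseteq D$ consist of the new constants occurring in $\Gamma_\beta$ or in $\theta$. Since $|X_i|<2^{|X_i|}\le\alpha$, we have $|E|<\alpha$. The set $\Phi\cup\Gamma_\beta$ has a $\Sigma[E]$-model, namely the reduct of $A$. By the choice of $\beta$, every such model satisfies $\theta(T_i)$. So $\Phi$ isolates $T_i$, a contradiction.

### Limit stages

The proof is now complete for $\alpha=\omega$. For $\alpha>\omega$ it remains to justify the use of compactness. This takes a few lines, because compactness concerns a fixed signature and ours grows.

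**Lemma 2.** *If $\mathcal L$ is compact and all finite subsets of $\Gamma$ are consistent, then $\Gamma$ is consistent.*

*Proof.* If $\mathcal L$ lacks $\exists$, available sorts are never empty. All the models in question then expand to $\Sigma[C]$, and we apply compactness there.

Otherwise, let $N$ contain the sentence $\exists x\,(x=x)$ for the sort of each constant in $C(\Gamma)$. Fix a finite $\Delta\subseteq\Gamma$. Every finite subset of $\Phi\cup\Delta\cup N$ has a $\Sigma[C(\Delta)]$-model. To get one, enlarge $\Delta$ to a finite subset of $\Gamma$ mentioning constants of the required sorts, take a model witnessing its consistency, and take the reduct.

By compactness, $\Phi\cup\Delta\cup N$ has a $\Sigma[C(\Delta)]$-model. As it satisfies $N$, this model expands to $\Sigma[C(\Gamma)]$. Since $\Delta$ was arbitrary, compactness over $\Sigma[C(\Gamma)]$ gives a model of $\Phi\cup\Gamma$. ∎

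This completes the proof of Theorem 1.

## 4. Downward Löwenheim–Skolem

Certificates also replace the forcing in [1, §7] by the usual Skolem hull argument. The size hypothesis below holds whenever $\Sigma$ has power $\alpha$ in a fragment with $\exists$.

**Theorem 3.** *Let $\alpha$ be infinite, let $\Sigma$ have at most $\alpha$ sorts and symbols, and let $M$ be a $\Sigma$-model with $|M_s|\ge\alpha$. Then $M$ has a submodel $B$ with $|B_s|=\alpha$ that is elementary for full transition algebra.*

*Proof.* Name all elements of $M$, and use these names in place of $C$. By (A), choose a true certificate for each true sentence that is not a negation.

Start with $\alpha$ elements of $M_s$. In each of $\omega$ rounds, close under the functions of $M$, and add the elements named in the chosen certificate of every sentence whose names are already present. Each round adds at most $\alpha$ elements. Let $B$ be the induced submodel on the union.

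By induction, $B$ and $M$ agree on sentences with names from $B$. Atomic sentences and negations are immediate. Any other such sentence holds in either model exactly when that model satisfies a certificate of it with names from $B$. The induction hypothesis applies to these certificates. ∎

## Appendix. Fragments without negation

Nothing above depends on this appendix. Together with Theorem 1, it proves the statement of [1] for every set of operators for which that statement holds over all signatures.

**Proposition 4.** *Let $O$ be the set of operators of $\mathcal L$, and suppose $\neg\notin O$.*

*(a) If $O\subseteq\{\exists,\,;\}$ or $O=\{*\}$, the conclusion of Theorem 1 holds for every $\alpha$.*

*(b) For every other $O$, it fails over some countable signature.*

We use the fact that homomorphisms preserve negation-free sentences.

*Proof of (a).* Give each $\varphi\in\Phi$ finitely many fresh constants of its own and a finite set $\Delta_\varphi$ of atomic sentences, as follows. If $O\subseteq\{\exists,\,;\}$, name the quantified variables and the intermediate points of compositions. If $O=\{*\}$, keep atomic sentences and replace $\varrho^*(t,u)$ by $\varrho(t,c)$ and $\varrho(c,u)$. Repeated stars are redundant.

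Let $A$ be the initial model of all these atomic sentences. It consists of the terms modulo the congruence generated by the equations, with only the listed edges. Then $A\models\Phi$.

Suppose $A\models\theta(T_i)$. Fewer than $\alpha$ sentences $\varphi$ own a constant occurring in $\theta$. Let $E$ be the set of their fresh constants and $\Gamma$ the union of their sets $\Delta_\varphi$. Then $A\models\Phi\cup\Gamma$. We show that every $\Sigma[E]$-model $B$ of $\Phi\cup\Gamma$ satisfies $\theta(T_i)$, which contradicts non-isolation.

If $O\subseteq\{\exists,\,;\}$, then $B$ expands to a model of all the $\Delta_\varphi$. This expansion receives a homomorphism from $A$, so $B\models\theta(T_i)$.

If $O=\{*\}$, all the generating equations belong to $\Phi$. So equations between $\Sigma[E]$-terms pass from $A$ to $B$, and no fresh constant equals another term in $A$. An edge of $A$ between values of $\Sigma[E]$-terms therefore comes from an atomic sentence of $\Phi\cup\Gamma$. A $\varrho$-path between such values splits into such edges and detours $t\to c\to u$ with $\varrho^*(t,u)\in\Phi$. Hence every $\Sigma[E]$-sentence true in $A$ is true in $B$. ∎

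*Proof of (b).* Take one sort, constants $a,b_m$ and labels $\varrho_n,\lambda_m$, for $m,n<\omega$. One of the following rows applies.

| $O$ contains | axioms of $\Phi$, for all $m,n$ | $p_n$ | $q_m$ |
|---|---|---|---|
| $\vee$ | $p_n\vee q_m$ | $\varrho_n(a,a)$ | $\lambda_m(a,a)$ |
| $\cup$ | $(\varrho_n\cup\lambda_m)(a,a)$ | $\varrho_n(a,a)$ | $\lambda_m(a,a)$ |
| $*$ and $\exists$ | $\varrho_n^*(a,b_m)$ | $\exists x\,\varrho_n(a,x)$ | $a=b_m$ |
| $*$ and $;$ | $\varrho_n^*(a,b_m)$ and $\varrho_n^*(b_m,a)$ | $(\varrho_n;\varrho_n^*)(a,a)$ | $a=b_m$ |

In each row, a model of $\Phi$ in which some $q_m$ fails satisfies every $p_n$. So no model of $\Phi$ omits both of the variable-free types $\{p_n:n<\omega\}$ and $\{q_m:m<\omega\}$.

Yet neither type is isolated. Let $\Gamma$ be finite and satisfiable, possibly with new constants, and let $k$ be an index not occurring in it. The one-point model with all loops satisfies $\Phi\cup\Gamma$. Each of the following changes to that model preserves $\Phi\cup\Gamma$.

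- Deleting the $\varrho_k$-loop falsifies $p_k$.
- In the first two rows, deleting the $\lambda_k$-loop falsifies $q_k$.
- In the last two rows, adding a second point, named by $b_k$ alone, and making all relations total falsifies $q_k$. ∎
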